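\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{pstatement}{Problem Statement}
\newcommand{\R}{\mathbb R}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathrm e}
\newcommand{\um}{u_{\max}}
\newcommand{\Rk}{\mathrm R_\kappa}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks

\title{Stochastic Predictive Control under Arbitrary Dropouts:\\ A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
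\maketitle

\begin{abstract}
We determine over which erasure channels a noisy linear system can be stabilized with bounded controls. The plant has spectral radius one, and its largest Jordan block on the unit circle has any size $n$. Dropouts in the sensor and control channels may be arbitrarily correlated, in time and with each other. For stationary dropouts, mean-square boundedness is achievable if and only if $\sum_L L^{2n-2}\pi_L<\infty$, where $\pi_L$ is the probability that $L$ consecutive steps deliver no sensor packet or at most $\sqrt L$ control packets. This condition does not involve the control bound. One predictive controller, based on a globally feasible quadratic program and using no channel model, works whenever the condition holds. Moreover, for every dropout pattern, horizon and control bound, its cumulative cost is within a constant factor of the best cost attainable with advance knowledge of the pattern. All results extend to moments of any order.
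\end{abstract}

\section{Introduction}
A predictive controller that closes its loop over a network must cope with lost packets, noisy measurements and saturating actuators at once. When the noise is unbounded, a natural goal is a bounded second moment of the state. For Lyapunov stable plants and perfect channels this was achieved with a large enough control bound in \cite{Ramponi} and with any positive bound in \cite{CRHL}, using the drift theorem of \cite{PR}; see also \cite{GC}. Independent dropouts in the control channel were treated in \cite{HCRL,MCQ18}.

The closest work is that of Mishra, Chatterjee and Quevedo \cite{MCQ}, in which both channels are unreliable. Their main theorem gives a quadratic program whose receding horizon solution keeps a Lyapunov stable plant mean-square bounded. It allows any control bound and any two independent Bernoulli channels with positive success probabilities. Correlated dropouts are only simulated there, and Jordan blocks on the unit circle are recorded as an open problem. (Bounded variance for such plants over perfect channels was reported in \cite{SWS,SSW}; see \cite{Ramponi} for reservations about the proofs in \cite{SSW}. We do not use these results.)

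In other settings, sufficient conditions for stability are known for Markovian dropouts \cite{QN} and for malicious dropouts of limited frequency \cite{DT,CIH}. To our knowledge, no necessary and sufficient condition on channels with memory is available when the controls are bounded and the noise is not. We give one. It rests on a simple comparison: in $L$ steps the noise accumulates to order $\sqrt L$, while each delivered packet can remove only a bounded amount.

Our contributions are the following.
\begin{itemize}[leftmargin=*,nosep]
\item We define an \emph{effective age} of a dropout pattern. It determines the optimal cumulative cost up to constant factors, for every pattern (Theorem~\ref{th:main}).
\item We attain this cost with a fixed-horizon quadratic program, using the same smart sensor, acknowledgements and buffer size as \cite{MCQ}.
\item We characterize the stationary channels that permit stabilization (Theorem~\ref{th:law}).
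\item For the Bernoulli channels of \cite{MCQ}, with success probabilities $p_s,p_c$ and control bound $\um$, we find the order of the optimal mean-square bound: $\bigl(p_s^{-1}+p_c^{-1}+(p_c\um)^{-2}\bigr)^{2n-1}$.
\end{itemize}

Several ingredients are borrowed. The rotating frame comes from \cite{Ramponi}, drift constraints inside the program from \cite{MCQ18,MCQ}, the smart sensor from \cite{GHM}, and buffered control sequences from packetized control \cite{QN}. Our varying time scale is a form of scheduled low-gain feedback \cite{Meg}, and its update resembles zooming quantizers \cite{BL,KPRS}. Here the scale reacts to whether the channel has delivered a requested impulse, and the drift constraint acts on the undelivered part of that impulse.

Section~\ref{s:problem} states the problem and Section~\ref{s:setup} describes the controller. Sections~\ref{s:tract} and~\ref{s:stab} treat tractability and stability. Section~\ref{s:ex} gives examples and Section~\ref{s:epi} concludes. The longer proofs are in the Appendix.

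\subsection*{Notation}
We write $\norm\cdot$ for the Euclidean or operator norm, $\norm v_P^2=v^\top Pv$, and $v_{t:k}$ for the stack of $v_t,\dots,v_{t+k-1}$. The pseudoinverse is denoted by $\dagger$. Time intervals consist of integers, and their length is their cardinality. Let $\LL=\{1,2,4,\dots\}$. The relation $X\lesssim Y$ means $X\le cY$, where $c$ depends only on the plant, the noise covariances, the moment orders involved, the buffer depth and the design parameters. \emph{It never depends on time, on the dropouts or on $\um$.} We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Problem Statement}\label{s:problem}
The plant is
\begin{equation}\label{e:sys}
x_{t+1}=Ax_t+Bu^a_t+w_t,\qquad y_t=Cx_t+\varsigma_t,\qquad \norm{u^a_t}_\infty\le\um,\qquad t\in\Nz,
\end{equation}
with $x_t\in\R^d$, applied control $u^a_t\in\R^m$ and $\um>0$. A sensor packet sent at time $t$ arrives if $s_t=1$ and is lost if $s_t=0$. The bit $\nu_t$ plays the same role for control packets. We call $\omega=(s_t,\nu_t)_{t\in\Nz}$ the \emph{pattern}, and write $\EE_\omega$ for expectation with the pattern fixed. We assume:
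\begin{enumerate}[label=(A\arabic*),leftmargin=*,nosep]
\item $(A,B)$ is stabilizable and $(A,C)$ is detectable.
\item $A$ has spectral radius one. Its largest Jordan block on the unit circle has size $n$.
\item $x_0$, $w_t$, $\varsigma_t$ are mutually independent centered Gaussian vectors with covariances $\Sigma_{x_0}\succeq0$, $\Sigma_w\succeq0$, $\Sigma_\varsigma\succ0$, and $(A,\Sigma_w^{1/2})$ is controllable.
\item\label{a:ack} By time $t+1$ the controller knows whether a packet it sent at time $t$ arrived.
\item\label{a:ind} The pattern is independent of $x_0$ and the noise.
\end{enumerate}
Nothing is assumed about the law of $\omega$. Spectral radius below one is trivial, and above one bounded controls cannot stabilize the plant \cite{CRHL}.

We compare our controller with the following large class.

\begin{definition}
An \emph{admissible scheme} of buffer depth $D\in\{1,2,\dots\}$ is any measurable rule of this form. The sensor packet at time $t$ is a function of the states and outputs up to $t$ and the controls before $t$. The control packet is a function of the sensor packets received up to $t$. The control $u^a_t$ is a function of the control packets received up to $t$. It obeys the bound in \eqref{e:sys}, and it is zero if no packet was received in $(t-D,t]$. All these functions may also depend on an independent random seed and on the \emph{whole} pattern, including its future.
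\end{definition}

The controller of \cite{MCQ} is admissible. Throughout, $r>0$ is a moment order and
\[
\beta=r\bigl(n-\tfrac12\bigr).
\]
Mean-square boundedness corresponds to $r=2$ and $\beta=2n-1$.

\begin{pstatement}
Determine the channels for which some admissible scheme achieves $\sup_t\EE\norm{x_t}^r<\infty$. Find a tractable causal controller that does so with a cost of optimal order and without a channel model.
\end{pstatement}

\section{Setup}\label{s:setup}
\subsection{Decomposition}
After a real change of basis, $x=(x^o,x^s)$ and $A=\operatorname{bdiag}\{A_o,A_s\}$. Here $A_s$ is Schur stable and $A_o\in\R^{d_o\times d_o}$ is a direct sum of blocks $U_i\otimes\ee^{J_k}$. Each $U_i$ is $\pm1$ or a plane rotation, and $J_k$ is the upper shift matrix of a size $k=k(i)\le n$. Let $U,J,\Gamma,E$ be the respective direct sums of
\[
U_i\otimes\Id,\qquad \Id\otimes J_k,\qquad \Id\otimes\operatorname{diag}(k-1,\dots,1,0),\qquad \Id\otimes(0,\dots,0,1)^\top .
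\]
Then $A_o=U\ee^J$, the matrix $U$ is orthogonal and commutes with $J$, and for $T\ge1$
\begin{equation}\label{e:scale}
T^{-\Gamma}\ee^{tJ}=\ee^{tJ/T}T^{-\Gamma},\qquad T^{-\Gamma}E=E,\qquad \norm{T^{-\Gamma}}=1,\qquad\norm{T^{\Gamma}}=T^{n-1}.
\end{equation}
The pair $(J,E)$ is controllable, so we may fix $F$ and $P\succ0$ with
\begin{equation}\label{e:lyap}
(J-EF)^\top P+P(J-EF)\preceq-2P .
\end{equation}
By stabilizability, $\Rk=[A_o^{\kappa-1}B_o\ \cdots\ B_o]$ has full row rank for some $\kappa\le d_o$. Put
\[
\chi=\sqrt{d_o}\,\norm{\Rk^\dagger},\qquad \zeta=\um/\chi .
\]

\subsection{Kalman filter and estimator}
The sensor sees $y_t$ and the applied controls. It runs the Kalman filter and transmits the estimate $\hat x_t$. The error $e_t=x_t-\hat x_t$ is a linear function of $x_0$ and the noise, and does not depend on the controls. Its covariance is bounded, because the filter is no worse than a stable observer. As in \cite{MCQ}, the controller computes
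\[
\tilde x_t=s_t\hat x_t+(1-s_t)(A\tilde x_{t-1}+Bu^a_{t-1}),\qquad \tilde x_{-1}=0,\quad u^a_{-1}=0 .
\]
Let $\sigma_t$ be the last $k\le t$ with $s_k=1$, or $0$ if there is none. Put $z_t=U^{-t}x^o_t$ and $\tilde z_t=U^{-t}\tilde x^o_t$.

\subsection{Transmission protocol}
\begin{enumerate}[label=(TP),leftmargin=*]
\item Time $0$ is a \emph{decision instant}. At a decision instant $t$ the controller sends a block $u_{t:\kappa}$. If it arrives, the actuator applies it at times $t,\dots,t+\kappa-1$, and the next decision instant is $t+\kappa$. Otherwise $u^a_t=0$, and the next decision instant is $t+1$.
\end{enumerate}
The buffer depth is $\kappa$.

\subsection{Rounds and backlog}
Fix a tolerance $\varrho\ge0$ and $\varepsilon\in(0,\frac14]$. Time is divided into rounds. Round $j$ starts at a decision instant $t_j$ and has a \emph{scale} $T_j\ge T_0$, where $t_0=0$ and $T_0=\kappa/\varepsilon^2$. It ends at the first decision instant $t_{j+1}\ge t_j+\varepsilon T_j$. Hence
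\begin{equation}\label{e:len}
\varepsilon T_j\le t_{j+1}-t_j\le(\varepsilon+\varepsilon^2)T_j .
\end{equation}
The round is \emph{informed} if $t_j-\sigma_{t_j}\le\varepsilon T_j$.

The controller keeps a \emph{backlog} $b\in\R^{d_o}$, which records the impulse still to be delivered. At time $t_j$ it sets $b=\varepsilon EFT_j^{-\Gamma}\tilde z_{t_j}$ if the round is informed, and $b=0$ otherwise. Whenever a block $u_{t:\kappa}$ arrives, it adds $U^{-(t+\kappa)}\Rk u_{t:\kappa}$ to $b$.

The round \emph{succeeds} if it is informed and ends with $\norm b_\infty\le\varrho\sqrt{T_j}$. Otherwise it \emph{fails}. The next scale is
\begin{equation}\label{e:update}
T_{j+1}=\begin{cases}\max\{T_0,(1-\varepsilon^2)T_j\}&\text{after a success},\\ T_j/\varepsilon&\text{after a failure}.\end{cases}
\end{equation}

\section{Tractability}\label{s:tract}
Fix a horizon $N\ge\kappa$ and weights $Q,Q_N\succeq0$, $R\succ0$. At a decision instant $t$ of round $j$, put $\bar x_0=\tilde x_t$ and $\bar x_{k+1}=A\bar x_k+Bu_{t+k}$. The controller solves
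\begin{subequations}\label{e:qp}
\begin{align}
\underset{u_{t:N}}{\text{minimize}}\quad&\sum_{k=0}^{N-1}\bigl(\norm{\bar x_k}_Q^2+\norm{u_{t+k}}_R^2\bigr)+\norm{\bar x_N}_{Q_N}^2\\
\text{subject to}\quad&\norm{u_{t:N}}_\infty\le\min\bigl\{\um,\ \chi\bigl(\norm b_\infty+\varrho\sqrt{T_j}\bigr)\bigr\},\label{e:box}\\
&\norm{b+U^{-(t+\kappa)}\Rk u_{t:\kappa}}_\infty\le\max\bigl\{\norm b_\infty-\zeta,\ \varrho\sqrt{T_j}\bigr\},\label{e:drift}
\end{align}
\end{subequations}
and sends the first $\kappa$ controls. We call the resulting scheme \emph{the proposed controller}.

\begin{proposition}
Problem \eqref{e:qp} is a strictly convex quadratic program with $mN$ variables and $2mN+2d_o$ linear inequalities. It is always feasible.
\end{proposition}
\begin{proof}
The right-hand sides are known at time $t$, so only feasibility needs proof. Let $v$ be $b$ with each coordinate clipped to $[-\zeta,\zeta]$. Take $u_{t:\kappa}=-\Rk^\dagger U^{t+\kappa}v$ and set the remaining controls to zero. Then $\norm{u_{t:N}}_\infty\le\chi\min\{\zeta,\norm b_\infty\}$. The left side of \eqref{e:drift} equals $\norm{b-v}_\infty=\max\{\norm b_\infty-\zeta,0\}$.
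\end{proof}

\begin{remark}
The analysis uses only \eqref{e:box} and \eqref{e:drift}. Any measurable choice of feasible point has the same guarantees. In particular, one may minimize an expected cost based on a channel model, even a wrong one.
\end{remark}

\section{Stability}\label{s:stab}
A control packet can react to the noise in an interval $I$ only after a sensor packet has arrived in $I$. We therefore count
\[
M(I)=\#\{k\in I:\ \nu_k=1,\text{ and }s_l=1\text{ for some }l\in I\text{ with }l\le k\}.
\]
\begin{definition}
The \emph{effective age} of the pattern at time $t$ is
\[
\Lambda_t=1+\max\bigl\{L\in\{0,\dots,t\}:\ \um M([t-L,t))\le\sqrt L\bigr\}.
\]
\end{definition}

The next lemma explains why the constant in front of $\sqrt L$ is unimportant.

\begin{lemma}\label{l:avg}
Let $I$ have length $h$, and suppose $uM(I)\le K\sqrt h$ with $u>0$ and $K\ge1$. If $\ell=\lfloor h/(16K^2)\rfloor\ge1$, then at least $h/4$ intervals $I'\subset I$ of length $\ell$ satisfy $uM(I')\le\sqrt\ell$.
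\end{lemma}
\begin{proof}
There are $h-\ell+1\ge h/2$ subintervals of length $\ell$. An instant counted in $M(I')$ is also counted in $M(I)$, so $\sum_{I'}M(I')\le\ell M(I)$. Thus at most $u\ell M(I)/\sqrt\ell\le K\sqrt{\ell h}\le h/4$ of them violate the inequality.
\end{proof}

\begin{theorem}\label{th:main}
There is $\varepsilon_0>0$, depending only on the plant and on $F,P,\varrho$, such that the following hold for every fixed $\varepsilon\le\varepsilon_0$, all $r>0$ and all $\um>0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every admissible scheme satisfies $\EE_\omega\norm{x_t}^r\gtrsim\Lambda_t^\beta$ for every pattern and every $t\ge1$.
\item For every pattern and every $H\ge1$, the proposed controller satisfies
\[
\sum_{t=1}^H\EE_\omega\bigl[\norm{x_t}^r+\norm{u^a_t}^r\bigr]\lesssim\sum_{t=1}^H\Lambda_t^\beta .
\]
\item If $\omega$ is stationary, the proposed controller satisfies $\EE\norm{x_t}^r\lesssim\EE\Lambda_t^\beta$ for every $t$.
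\item If $\sup_t\EE\Lambda_t^{\beta'}<\infty$ for some $\beta'>\beta$, the proposed controller satisfies $\sup_t\EE\norm{x_t}^r<\infty$. This requires neither stationarity nor \ref{a:ind}.
\end{enumerate}
\end{theorem}

By (a) and (b), advance knowledge of the pattern lowers the cumulative cost by at most a constant factor. Part (d) allows dropouts chosen by an adversary who observes the state. Stationarity always means strict joint stationarity of the two channels; ergodicity is not needed. From now on $\varepsilon\le\varepsilon_0$.

Let $S^s_L=s_0+\dots+s_{L-1}$ and $S^c_L=\nu_0+\dots+\nu_{L-1}$.

\begin{theorem}[Square-root law]\label{th:law}
If $\omega$ is stationary, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For some $\um$ and some buffer depth, an admissible scheme achieves $\sup_t\EE\norm{x_t}^r<\infty$.
\item For every $\um>0$, the proposed controller achieves $\sup_t\EE\norm{x_t}^r<\infty$.
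\item The channels satisfy
\begin{equation}\label{e:law}
\sum_{L\ge1}L^{\beta-1}\Bigl(\PP(S^s_L=0)+\PP\bigl(S^c_L\le\sqrt L\bigr)\Bigr)<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Both theorems are proved in the Appendix. Note that \eqref{e:law} involves neither $\um$ nor the dependence between the two channels.

\begin{remark}
In \cite{MCQ} moments are conditioned on the data at time $0$. Given $y_0$, the vectors $x_0$ and $e_t$ remain Gaussian with bounded moments, and the law of $(w_t)$ is unchanged. Our upper bounds use nothing more. Conditioning also on $s_0$ costs a finite factor. So our boundedness statements hold in that form too, with a bound depending on the initial data.
\end{remark}

\section{Examples}\label{s:ex}
Let $a^s$ and $a^c$ be the first times $t\ge0$ with $s_t=1$ and $\nu_t=1$, respectively. The following corollary is proved in the Appendix.

\begin{corollary}\label{c:ex}\leavevmode
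\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For independent Bernoulli channels, the infimum of $\sup_t\EE\norm{x_t}^r$ over admissible schemes of a given depth $D\ge\kappa$ is
\[
\asymp\Bigl(\frac1{p_s}+\frac1{p_c}+\frac1{p_c^2\um^2}\Bigr)^{\beta},
\]
uniformly in $p_s,p_c\in(0,1]$ and $\um>0$. The proposed controller attains this order.
\item Let $(s_t,\nu_t)$ be a function of a finite homogeneous Markov chain with any initial law. Suppose that from every state one can reach a state with $s=1$ and a state with $\nu=1$. Then the proposed controller keeps all moments bounded, for every $\um>0$.
\item For stationary $\omega$,
\[
\EE(a^s)^\beta+\EE(a^c)^{2\beta}<\infty\ \Longrightarrow\ \eqref{e:law}\ \Longrightarrow\ \EE(a^s)^\beta+\EE(a^c)^{\beta}<\infty .
\]
The first implication is an equivalence if the control successes are equally spaced with a random period. The second is an equivalence if they form a stationary renewal process.
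\end{enumerate}
\end{corollary}

Part (b) covers the Gilbert--Elliott channels simulated in \cite{MCQ}. Part (c) shows that the gap between the two outage exponents cannot be closed. The next three examples show that the buffer, the acknowledgements and the strict inequality $\beta'>\beta$ are all needed. In each, $r=2$, $n=\beta=1$ and $C=\Sigma_w=\Id$.

\begin{example}[No buffer]
This is the classical loss of controllability under sampling. Let $A$ be the rotation by $\pi/2$, let $B=(1,0)^\top$ and $s_t\equiv1$, and let $\nu_t$ alternate with a random phase. Then \eqref{e:law} holds. If $D=1$, then for each phase all controls move $z_t$ along one fixed line. The orthogonal component is a random walk.
\end{example}

\begin{example}[No acknowledgements]
Let $A=B=1$. Draw an integer $\Pi\ge8$ with $\EE\Pi^2<\infty=\EE\Pi^3$. Cut time into frames of length $\Pi^2$ with a uniform offset, and let $s_t=1$ exactly at the start of each frame. Independently in each frame, all control packets arrive with probability $1/\Pi$. Otherwise only those in one uniformly chosen residue class modulo $\Pi$ arrive. The pattern is stationary, $a^s<\Pi^2$ and $a^c<2\Pi$. So \eqref{e:law} holds by Corollary~\ref{c:ex}(c).

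Now let $u^a_t=\nu_tu_t$, where the controller knows only $\Pi$, the offset and the sensor packets received. These packets may contain the entire past. Condition on the data at the start of a frame, including the state $x$. They determine all commands of the frame. Let $S$ be the sum of the first $k$ commands and $\Delta$ the sum of those among them that arrive. Then $\EE\Delta=\mu S$ with $0\le\mu\le2/\Pi$, and $\EE\Delta^2\ge S^2/\Pi$. Hence the second moment after $k$ steps is at least
\[
x^2+2\mu xS+S^2/\Pi+k\ \ge\ (1-4/\Pi)x^2+k .
\]
Given $\Pi$ and the offset, the lower limit of the second moment is therefore at least $\Pi^3/4$ along frame starts, and at least $\Pi^3/8$ overall. Fatou's lemma gives $\EE x_t^2\to\infty$.
\end{example}

\begin{remark}
For the channels of \cite{MCQ}, a separate acknowledgement link is unnecessary. Let each sensor packet report the actuator's latest reception time, and let the controller transmit only when $s_t=1$. At these times it knows all past deliveries and can reconstruct the rounds and the backlog. The upper bounds then hold with $s_t\nu_t$ in place of $\nu_t$. For independent Bernoulli channels, Corollary~\ref{c:ex}(b) applies.
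\end{remark}

\begin{example}[The endpoint $\beta'=\beta$]\label{ex:end}
Let $A=B=\um=D=1$, $s_t\equiv1$ and $\ell_i=3^{3^i}$ for $i\ge1$. Split the indices into consecutive groups of sizes $1,2,3,\dots$, and give all indices in a group a common time $\tau_i$. Let these times grow so fast that the intervals $I_i=[\tau_i-2\ell_i^2,\tau_i-2\ell_i]$ are disjoint subsets of $\Nz$. Take disjoint events $\Omega_i$ of probability $\ell_i^{-2}$. On $\Omega_i$, control packets are lost exactly during $[\tau_i-3\ell_i-\ell_i^2,\tau_i-3\ell_i)$. Off these events none is lost.

On $\Omega_i$ we have $\Lambda_t\le(\ell_i+1)^2$ always, and $\Lambda_t\le2$ for $t\notin I_i$. Hence $\sup_t\EE\Lambda_t\le4$. However, from the start of the outage until $\tau_i$, the noise has variance at least $\ell_i^2$ and the controls total at most $3\ell_i$. So $\EE[x_{\tau_i}^2\mid\Omega_i]\gtrsim\ell_i^2$ for every scheme. Summing over the $g$th group gives a second moment $\gtrsim g$, which is unbounded.
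\end{example}

\section{Epilogue}\label{s:epi}
The effective age determines, up to constants, the cost of controlling a plant of spectral radius one with bounded inputs over two erasure channels. One predictive controller attains this cost on every pattern. We have not optimized the constants or tested the controller numerically. The lower bounds concern actuators that apply zero once a finite buffer is exhausted. For non-stationary channels our criterion is exact for time-averaged moments. For $\sup_t\EE\norm{x_t}^r$ it leaves the endpoint undecided, and Example~\ref{ex:end} shows that $\sup_t\EE\Lambda_t^\beta$ cannot decide it.

\appendix
\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $S$ consist of the first $d_o$ rows of $\Sigma_w^{1/2}$. If $J^{n-1}S=0$, then $J^{n-1}A_o^kS=0$ for all $k$, which contradicts controllability. Hence $\norm{A_o^kS}=\norm{\ee^{kJ}S}\gtrsim(1+k)^{n-1}$. Also $\norm{A^k}\lesssim(1+k)^{n-1}$.

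Fix the pattern. Suppose first that $L=\Lambda_t-1\ge1$, and put $I=[t-L,t)$. Let $\mathfrak F$ be generated by the seed, $x_0$ and $(w_k,\varsigma_k)_{k<t-L}$. Then $x_{t-L}$ is $\mathfrak F$-measurable. So is every control packet sent before $t$ while no sensor packet has yet arrived in $I$.

Let $k\in I$, and suppose that $(k-D,k]$ contains no instant counted in $M(I)$. Then either $u^a_k=0$, or the latest control packet received, and hence every earlier one, is $\mathfrak F$-measurable. So $u^a_k$ is $\mathfrak F$-measurable for all but at most $DM(I)$ instants of $I$. Therefore
\[
x_t=v+\xi+\Delta,\qquad \xi=\sum_{k\in I}A^{t-1-k}w_k,\qquad \norm\Delta\le c\,\um M(I)L^{n-1}\le cL^{n-1/2},
\]
where $v$ is independent of $\xi$. If $\Lambda_t=1$, such a decomposition holds with $L=1$, $\xi=w_{t-1}$ and $\Delta=0$.

By the first paragraph, $\EE\norm\xi^2\gtrsim L^{2n-1}$. So some coordinate $\xi^{(i)}$ has variance $\gtrsim L^{2n-1}$. Shifting a centered Gaussian variable cannot decrease its two-sided tail. Thus
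\[
\PP\bigl(\norm{x_t}\ge L^{n-1/2}\bigr)\ge\PP\bigl(|\xi^{(i)}|\ge(1+c)L^{n-1/2}\bigr)\gtrsim1 .
\]
Since $L\ge\Lambda_t/2$, the claim follows.
\end{proof}

The upper bounds need three lemmas. Put
\[
W(k,k')=\sum_{l=k}^{k'-1}\ee^{(k'-1-l)J}U^{-(l+1)}w^o_l .
\]
For $L\in\LL$ and $a\in\Nz$ define
\[
G_{L,a}=1+\norm{x_0}+L^{-1/2}\max\bigl(\norm{e_k}+\norm{L^{-\Gamma}W(k,k')}\bigr),
\]
where the maximum is over $k\le k'$ in $[(a-1)L,(a+2)L]\cap\Nz$. These variables depend only on $x_0$ and the noise. For each $p\ge2$,
\begin{equation}\label{e:G}
\EE G_{L,a}^p\lesssim1\quad\text{uniformly in $L$ and $a$.}
\end{equation}
Indeed, $\EE\max_k\norm{e_k}^p\lesssim L\le L^{p/2}$. If $k_*$ is the first point of the interval, \eqref{e:scale} gives
\[
L^{-\Gamma}W(k,k')=\ee^{(k'-k_*)J/L}(\Xi_{k'}-\Xi_k),\qquad \Xi_k=\sum_{l=k_*}^{k-1}\ee^{(k_*-1-l)J/L}L^{-\Gamma}U^{-(l+1)}w^o_l .
\]
The Gaussian martingale $\Xi$ has at most $3L$ increments, each of bounded covariance. Doob's inequality yields \eqref{e:G}.

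For round $j$, let $L_j\in\LL$ satisfy $L_j\le T_j<2L_j$, and put
\[
g_j=G_{L_j,\lfloor t_j/L_j\rfloor},\qquad \xi_j=T_j^{-1/2}T_j^{-\Gamma}z_{t_j},\qquad Z_j=\norm{\xi_j}_P,\qquad X_j=Z_j+g_j .
\]
Since $\varepsilon\le\frac14$, the interval defining $g_j$ contains $[t_j-\varepsilon T_j,t_{j+1}]\cap\Nz$.

\begin{lemma}\label{l:round}
If $\varepsilon$ is small enough, then for every pattern, every noise realization and every $j$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,nosep]
\item $Z_{j+1}-(1-\varepsilon/2)Z_j\lesssim g_j$;
\item $V_t:=\norm{z_t}+\norm{u^a_t}\lesssim T_j^{n-1/2}X_j$ for $t_j\le t<t_{j+1}$;
\item if round $j$ fails, some interval $I\subset[t_j-T_j,t_{j+1})\cap\Nz$ of length $\lfloor\varepsilon T_j\rfloor$ has $\um M(I)\lesssim\sqrt{T_j}\,X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the constants in $O(\cdot)$ are also independent of $\varepsilon$ and $r$. Write $T=T_j$. Let $t_j=k_0<\dots<k_f=t_{j+1}$ be the successive decision instants. Let $b_i$ be the backlog at $k_i$, with $b_f$ taken before the reset.

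With $\sigma=\sigma_{t_j}$ we have
\[
z_{t_j}-\tilde z_{t_j}=\ee^{(t_j-\sigma)J}(z_\sigma-\tilde z_\sigma)+W(\sigma,t_j),\qquad \norm{z_\sigma-\tilde z_\sigma}\le\norm{e_\sigma}+\norm{x_0}.
\]
By \eqref{e:scale}, in an informed round
\begin{equation}\label{e:b0}
b_0/\sqrt T=\varepsilon EF\xi_j+O(g_j).
\end{equation}
In an uninformed round $b_0=0$. Constraint \eqref{e:drift} gives $\norm{b_i}_\infty\le\max\{\norm{b_0}_\infty,\varrho\sqrt T\}$. As $g_j\ge1$, in both cases
\begin{equation}\label{e:bi}
\max_i\norm{b_i}/\sqrt T=O(\varepsilon Z_j+g_j).
\end{equation}

Put $\delta_i=k_{i+1}-k_i$. Whether or not the packet sent at $k_i$ arrives,
\[
z_{k_{i+1}}=\ee^{\delta_iJ}z_{k_i}+b_{i+1}-b_i+W(k_i,k_{i+1}).
\]
Solving this recursion for $z_{k_i}-b_i$ gives
\[
z_{k_i}=\ee^{(k_i-k_0)J}(z_{k_0}-b_0)+b_i+\sum_{l<i}\ee^{(k_i-k_{l+1})J}(\ee^{\delta_lJ}-\Id)b_l+W(k_0,k_i).
\]
Multiply by $T^{-1/2}T^{-\Gamma}$ and use \eqref{e:scale}. We have $T^{-\Gamma}b_0=b_0$, and $\sum_l\norm{\ee^{\delta_lJ/T}-\Id}=O(\varepsilon)$ by \eqref{e:len}. With \eqref{e:bi} we obtain
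\begin{equation}\label{e:round}
T^{-1/2}T^{-\Gamma}z_{k_i}=\ee^{(k_i-k_0)J/T}\Bigl(\xi_j-\frac{b_0}{\sqrt T}\Bigr)+\frac{T^{-\Gamma}b_i}{\sqrt T}+O(\varepsilon^2Z_j+g_j).
\end{equation}
In particular, the left side is always $O(X_j)$.

(a) The vector $\xi_{j+1}$ is the left side of \eqref{e:round} at $i=f$, multiplied by $(T/T_{j+1})^{\Gamma+\Id/2}$. After a failure this matrix has norm $\sqrt\varepsilon$, so $Z_{j+1}=O(\sqrt\varepsilon\,X_j)$.

After a success the matrix is $\Id+O(\varepsilon^2)$, and $b_f/\sqrt T=O(1)$. Also $\ee^{(k_f-k_0)J/T}=\Id+\varepsilon J+O(\varepsilon^2)$ by \eqref{e:len}. Using \eqref{e:b0},
\[
\xi_{j+1}=\bigl(\Id+\varepsilon(J-EF)\bigr)\xi_j+O(\varepsilon^2Z_j+g_j).
\]
Now \eqref{e:lyap} gives $Z_{j+1}\le(1-\varepsilon+O(\varepsilon^2))Z_j+O(g_j)$. Choose $\varepsilon_0$ so that for $\varepsilon\le\varepsilon_0$ the coefficient of $Z_j$ is at most $1-\varepsilon/2$ in both cases.

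(b) By \eqref{e:box} and \eqref{e:bi}, $\norm{u^a_t}\lesssim\sqrt T X_j$. At decision instants, \eqref{e:round} and \eqref{e:scale} give the bound on $z_t$. Any other $t$ is fewer than $\kappa$ steps after some $k_i$. The controls applied in between have just been bounded, and $\norm{W(k_i,t)}\le T^{n-1/2}g_j$.

(c) If the round is uninformed, $I=[t_j-\lfloor\varepsilon T\rfloor,t_j)$ lies after $\sigma_{t_j}$, so $M(I)=0$. Otherwise $\norm{b_f}_\infty>\varrho\sqrt T$. By \eqref{e:drift} the backlog cannot leave the cube $\norm b_\infty\le\varrho\sqrt T$, so it never entered it. Hence each delivered block lowered $\norm b_\infty$ by at least $\zeta$, and at most $\norm{b_0}_\infty/\zeta$ blocks were delivered. Every instant $k$ of the round with $\nu_k=1$ lies in one of these blocks. For $I=[t_j,t_j+\lfloor\varepsilon T\rfloor)$ this gives $\um M(I)\le\kappa\chi\norm{b_0}_\infty\lesssim\sqrt TX_j$.
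\end{proof}

From now on $\varepsilon$ is fixed and $c_1=6/\varepsilon^2$. The start times and scales of the rounds depend on the noise. The next lemma bounds $X_j$ by a variable that does not refer to them.

\begin{lemma}\label{l:env}
For $t\in\Nz$ and $L\in\LL$ there are variables $Y_{t,L}\ge1$, depending only on $x_0$ and the noise, with $\EE Y_{t,L}^p\lesssim1$ for each $p>0$, such that for every pattern
\[
X_j\le Y_{t,L}\qquad\text{whenever }L_j=L\text{ and }t-c_1L\le t_j\le t .
\]
\end{lemma}
\begin{proof}
Let $\theta=1-\varepsilon/2$. Lemma~\ref{l:round}(a) and $Z_0\lesssim g_0$ give $X_j\le c\sum_{i=0}^j\theta^ig_{j-i}$ with a constant $c\ge1$.

Let $j$ be as in the statement. By \eqref{e:update}, consecutive scales differ by a factor of at most $1/\varepsilon$. Hence $\varepsilon^iL/2<L_{j-i}<2\varepsilon^{-i}L$, and \eqref{e:len} gives $0\le t-t_{j-i}\lesssim\varepsilon^{-i}L$. For each possible value $L'$ of $L_{j-i}$, this leaves $\lesssim\varepsilon^{-i}L/L'$ possible values of $\lfloor t_{j-i}/L'\rfloor$. Summing over $L'$, the index of $g_{j-i}$ lies in a nonempty deterministic set $\mathcal S_i=\mathcal S_i(t,L)$ with $\#\mathcal S_i\lesssim\varepsilon^{-2i}$. Put
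\[
Y_{t,L}=c\sum_{i\ge0}\theta^i\max_{(L',a)\in\mathcal S_i}G_{L',a}.
\]
By \eqref{e:G} and Minkowski's inequality, $(\EE Y_{t,L}^p)^{1/p}\lesssim\sum_i\theta^i\varepsilon^{-2i/p}$. This series converges for all large $p$. Jensen's inequality covers the smaller $p$.
\end{proof}

Define
\[
\bar Y_{t,L}=\sum_{L'\in\LL,\ L'\le2L/\varepsilon}\Bigl(\frac{L'}L\Bigr)^{n-1/2}Y_{t,L'},\qquad
\Phi_{t,L}=\frac1L\sum_{\substack{1\le k\le t\\ k\ge t-c_1L}}\min\Bigl\{1,\frac{\Lambda_k}L\Bigr\}^{\beta+1}.
\]
Then $\bar Y_{t,L}\ge Y_{t,L}$, and $\EE\bar Y_{t,L}^p\lesssim1$ for each $p$ because the weights have a bounded sum. The quantity $\Phi_{t,L}$ depends only on the pattern, and $\Phi_{t,L}\lesssim1$.

\begin{lemma}\label{l:path}
For every pattern, every noise realization and every $t$,
\[
V_t^r\lesssim Y_{t,L_0}^r+\sum_{L\in\LL}L^\beta\,\bar Y_{t,L}^{\,r+2\beta+2}\,\Phi_{t,L}.
\]
\end{lemma}
\begin{proof}
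Let $t_j\le t<t_{j+1}$. Lemmas~\ref{l:round}(b) and~\ref{l:env} give $V_t\lesssim L_j^{n-1/2}Y_{t,L_j}$. This settles the case $T_j=T_0$.

If $T_j>T_0$, there is a last failed round $i<j$, and $T_k=(1-\varepsilon^2)^{k-i-1}T_i/\varepsilon$ for $i<k\le j$. Put $L=L_i$. Then $L_j\le2L/\varepsilon$, so
\begin{equation}\label{e:V}
V_t^r\lesssim L^\beta\bar Y_{t,L}^r .
\end{equation}
By \eqref{e:len},
\[
t-(t_i-T_i)\le T_i+\sum_{k=i}^j2\varepsilon T_k\le(1+2\varepsilon+2\varepsilon^{-2})T_i\le c_1L .
\]
Hence $X_i\le\bar Y_{t,L}$. Lemma~\ref{l:round}(c) gives an interval $I\subset[t-c_1L,t)\cap\Nz$ of length $h\asymp L$ with $\um M(I)\le K\sqrt h$. Here $K=c\bar Y_{t,L}$ for a constant $c\ge1$.

Consider the subintervals $[k-\ell,k)$ supplied by Lemma~\ref{l:avg}. They give at least $h/4$ indices $k$ in the sum defining $\Phi_{t,L}$ with $\Lambda_k\ge\ell+1>h/(16K^2)$. If $\ell=0$, the same holds because $\Lambda_k\ge1$. Therefore $\Phi_{t,L}\gtrsim\bar Y_{t,L}^{-2\beta-2}$. Combining this with \eqref{e:V} proves the lemma.
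\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)--(d)]
Since $A_s$ is Schur stable, there is $\vartheta\in(0,1)$ with
\begin{equation}\label{e:stable}
\norm{x_t}^r+\norm{u^a_t}^r\lesssim\norm{x_0}^r+\sum_{k=0}^t\vartheta^{t-k}\bigl(V_k^r+\norm{w_k}^r\bigr).
\end{equation}
Splitting the sum at $L=\lambda$ shows that
\begin{equation}\label{e:dyadic}
\sum_{L\in\LL}L^\beta\min\{1,\lambda/L\}^{\beta+1}\lesssim\lambda^\beta\qquad(\lambda\ge1).
\end{equation}
For a fixed pattern, Lemma~\ref{l:path} gives
\begin{equation}\label{e:EV}
\EE_\omega V_t^r\lesssim1+\sum_{L\in\LL}L^\beta\Phi_{t,L}.
\end{equation}

(b) Each index $k$ occurs in $\Phi_{t,L}$ for at most $c_1L+1$ values of $t$. So \eqref{e:EV} and \eqref{e:dyadic} give $\sum_{t=0}^H\EE_\omega V_t^r\lesssim H+\sum_{k=1}^H\Lambda_k^\beta$. Now use \eqref{e:stable} and $\Lambda_k\ge1$.

(c) Let $k\le t$. By stationarity, $\Lambda_k$ has the law of the variable obtained from $\Lambda_t$ by restricting its maximum to $L\le k$. So $\Lambda_k$ is stochastically dominated by $\Lambda_t$, and $\EE\Phi_{t,L}\lesssim\EE\min\{1,\Lambda_t/L\}^{\beta+1}$. Then \ref{a:ind}, \eqref{e:EV} and \eqref{e:dyadic} give $\EE V_t^r\lesssim\EE\Lambda_t^\beta$. The right side is nondecreasing in $t$, so \eqref{e:stable} gives the claim.

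(d) We may assume $\beta'\le\beta+1$. Then $\EE\Phi_{t,L}\lesssim\gamma L^{-\beta'}$, where $\gamma=\sup_k\EE\Lambda_k^{\beta'}$. Choose $1<p<\beta'/\beta$. Lemma~\ref{l:path} holds for each realization, so it needs no independence. H\"older's inequality and $\Phi_{t,L}\lesssim1$ give
\[
\EE V_t^r\lesssim1+\sum_{L\in\LL}L^\beta(\EE\Phi_{t,L})^{1/p}\lesssim1+\gamma^{1/p}\sum_{L\in\LL}L^{\beta-\beta'/p}<\infty,
\]
uniformly in $t$. Conclude with \eqref{e:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
By Theorem~\ref{th:main}(a),(c), it suffices to show, for each $\um$, that $\sup_t\EE\Lambda_t^\beta<\infty$ is equivalent to \eqref{e:law}. Put
\[
f_s=\sum_{L\ge1}L^{\beta-1}\PP(S^s_L=0),\qquad f_c(K)=\sum_{L\ge1}L^{\beta-1}\PP\bigl(S^c_L\le K\sqrt L\bigr).
\]
We claim that
\begin{equation}\label{e:sandwich}
f_s+f_c(1/\um)\lesssim\sup_t\EE\Lambda_t^\beta\lesssim1+f_s+f_c(2/\um).
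\end{equation}
For $L\le t$, we have $\Lambda_t>L$ whenever $[t-L,t)$ contains no sensor success or at most $\sqrt L/\um$ control successes. This gives the left inequality. For the right one, note that
\[
\Lambda_t^\beta\lesssim1+\sum_{h\ge1}h^{\beta-1}\mathbf 1\{2h\le\Lambda_t-1<4h\}.
\]
On the $h$th event, either $[t-2h,t-h)$ contains no sensor success, or every control success in $[t-h,t)$ is counted in the window defining $\Lambda_t$. In the second case there are at most $2\sqrt h/\um$ of them. Stationarity gives \eqref{e:sandwich}.

It remains to show that finiteness of $f_c(K)$ does not depend on $K>0$. The function $f_c$ is nondecreasing. Let $K'\ge K$, and apply Lemma~\ref{l:avg} with $s\equiv1$, $u=1/K$ and constant $K'/K$. Taking expectations, for all large $h$,
\[
\PP\bigl(S^c_h\le K'\sqrt h\bigr)\le4\,\PP\bigl(S^c_\ell\le K\sqrt\ell\bigr),\qquad \ell=\bigl\lfloor hK^2/(16K'^2)\bigr\rfloor .
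\]
For fixed $K$ and $K'$, each $\ell$ arises from boundedly many $h$, and $h/\ell$ is bounded above and below. So $f_c(K)<\infty$ implies $f_c(K')<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ex}]
(a) By Theorem~\ref{th:main}(a),(c) it suffices to estimate $\sup_t\EE\Lambda_t^\beta$. We have $f_s\lesssim p_s^{-\beta}$. For $L\ge16/(p_c\um)^2$, Chernoff's bound gives
\[
\PP(S^c_L\le2\sqrt L/\um)\le\PP(S^c_L\le p_cL/2)\le\ee^{-p_cL/8}.
\]
So $f_c(2/\um)\lesssim(p_c\um)^{-2\beta}+p_c^{-\beta}$, and \eqref{e:sandwich} gives the upper bound. For the lower bound, let $\lambda$ be any of $1/(2p_s)$, $1/(2p_c)$ and $1/(2p_c\um)^2$. Markov's inequality for the relevant count over $\lfloor\lambda\rfloor$ steps gives $\PP(\Lambda_t>\lambda)\ge\frac12$ for $t\ge\lambda$.

(b) There are $\ell$ and $\delta>0$ such that each interval of length $\ell$ has $M\ge1$ with probability at least $\delta$, given the past of the chain. Also $M(I)$ is at least the sum of $M$ over any disjoint subintervals of $I$. So $M([t-L,t))$ stochastically dominates a binomial variable with parameters $\lfloor L/\ell\rfloor$ and $\delta$. Chernoff's bound and a union bound over $L$ show that $\Lambda_t$ has an exponential tail, uniformly in $t$. Apply Theorem~\ref{th:main}(d).

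(c) We have $\PP(S^s_L=0)=\PP(a^s\ge L)$, so $f_s<\infty$ exactly when $\EE(a^s)^\beta<\infty$. The same identity for the control channel gives the second implication.

For the first, let $L\ge16$ and $g=\lfloor\sqrt L/4\rfloor$. If $S^c_L\le\sqrt L$, at most $L/4$ of the windows of length $g$ in $[0,L)$ contain a control success. So at least $L/2$ contain none. Thus $\PP(S^c_L\le\sqrt L)\le2\PP(a^c\ge g)$, and $\EE(a^c)^{2\beta}<\infty$ implies $f_c(1)<\infty$.

If the successes have period $\Pi$, then $S^c_L\le L/\Pi+1\le\sqrt L$ for $4\le L\le\Pi^2/4$. So \eqref{e:law} forces $\EE\Pi^{2\beta}<\infty$, and $a^c<\Pi$.

In the renewal case, let $\tau_1,\tau_2,\dots$ be the gaps between successes. Since $\PP(a^c=k)=\PP(\tau_1>k)/\EE\tau_1$, finiteness of $\EE(a^c)^\beta$ gives $\EE\tau_1^{\beta+1}<\infty$. If $S^c_L\le\sqrt L$, then $a^c\ge L/2$ or $\sum_{i\le\sqrt L}\tau_i\ge L/2$. By Chernoff's bound, a sum of independent variables in $[0,y]$ with total mean at most $\mu$ is at least $x$ with probability at most $(\ee\mu/x)^{x/y}$. Truncating the gaps at $y=L/(4\beta+4)$ gives
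\[
\PP(S^c_L\le\sqrt L)\le\PP(a^c\ge L/2)+\sqrt L\;\PP(\tau_1>y)+\bigl(2\ee\,\EE\tau_1/\sqrt L\bigr)^{2\beta+2}.
\]
Each of the three terms is summable against $L^{\beta-1}$.
\end{proof}

\end{document}
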